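\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\M{\mathfrak{M}}
\def\1{\mathbf{1}}

\begin{document}

\title{Sharp conditions for the quasi-limiting behaviour of sub-critical multitype bisexual Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a sub-critical multitype bisexual Galton--Watson process, conditioned on survival, to converge exponentially fast. No continuity or aperiodicity assumption is needed, and irreducibility is relaxed. When the condition fails, the Yaglom limit may not exist, in contrast with the asexual case. We also determine when an $L\log L$ criterion governs the survival probability. This answers two questions of Fritsch, Villemonais and Zalduendo.
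\end{abstract}

\section{Introduction}

A sub-critical Galton--Watson process conditioned on survival converges in law without any further moment assumption, and its survival probability is equivalent to a geometric sequence exactly when an $L\log L$ condition holds \cite{Yaglom,HSV,JS}. We examine what becomes of these two facts for the bisexual Galton--Watson branching process (bGWbp), introduced in \cite{Daley} and, with several types, in \cite{FVZ22}. Fritsch, Villemonais and Zalduendo \cite{FVZ24} proved exponential convergence to a quasi-stationary distribution under irreducibility, aperiodicity, a continuity assumption and a polynomial moment assumption. They asked whether lower moments, or an $L\log L$ condition, could be enough. In this paper we find the exact condition for exponential convergence, show that both classical facts can fail beyond it, and answer the two questions.

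We begin with the model. Let $\N=\{0,1,\dots\}$ and $p,q\ge1$. Vectors are compared coordinatewise, $v>0$ means that all coordinates are positive, and $|\cdot|$ is the $\ell^1$-norm. Let $\xi:\N^q\to\N^p$ be a \emph{mating function} with $\xi(0)=0$. Let $V=(V_1,\dots,V_p)$ consist of independent integrable random vectors of $\N^q$, whose $p\times q$ mean matrix $\V$ has no zero column. Given i.i.d.\ copies $V^{(k,n)}$ of $V$, the numbers of children and of couples in generation $n$ are
\[
W_n=\sum_{i=1}^p\sum_{k=1}^{Z_{n-1,i}}V_i^{(k,n)},\qquad Z_n=\xi(W_n).
\]
We set $E=\N^p\setminus\{0\}$ and $Pf(z)=\E_z(f(Z_1)\1_{Z_1\ne0})$. A \emph{quasi-stationary distribution} with \emph{absorption parameter} $\theta>0$ is a probability measure $\nu$ on $E$ such that $\nu P=\theta\nu$. The two standing assumptions are those of \cite{FVZ24}.

\medskip\noindent\textbf{Assumption (S).} $\xi(x+y)\ge\xi(x)+\xi(y)$ for all $x,y$, and $\sup_x|\xi(x)|/(1+|x|)<\infty$.

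\medskip
By Fekete's lemma, $\bar\xi(w)=\lim_{t\to\infty}\xi(\lfloor tw\rfloor)/t$ exists on $\R_+^q$. This function is non-decreasing, positively homogeneous and concave, and it dominates $\xi$. We put $\M(z)=\bar\xi(z\V)$.

\medskip\noindent\textbf{Assumption (P).} There is $n_0\ge1$ such that $\M^n(z)>0$ for all $n\ge n_0$ and $z\in\R_+^p\setminus\{0\}$.

\medskip
Concave Perron--Frobenius theory \cite{Krause,FVZ22} then provides $\lambda>0$ (written $\lambda^*$ in \cite{FVZ24}) and $z^*>0$ with $|z^*|=1$ such that
\begin{equation}\label{eq:krause}
\M(z^*)=\lambda z^*,\qquad \lambda^{-n}\M^n(z)\xrightarrow[n\to\infty]{}\mathcal P(z)z^*,
\end{equation}
where $\mathcal P$ is non-decreasing, positively homogeneous and positive on $\R_+^p\setminus\{0\}$. \emph{From now on (S), (P) and $\lambda<1$ are in force.} The two decay parameters of \cite{FVZ24} can be written
\[
\theta_0=\sup_{z\in E}\liminf_{n\to\infty}\P_z(Z_n\ne0)^{1/n},\qquad
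\upsilon_0=\sup_{z\in E}\limsup_{n\to\infty}\P_z(Z_n\ne0)^{1/n}.
\]
When $\theta_0>0$ we define $\kappa$ by $\theta_0=\lambda^\kappa$. The moment assumption of \cite{FVZ24} is
\begin{equation}\tag{M}
\E|V|^a<\infty\quad\text{for some }a>\kappa .
\end{equation}
The relevant quantity turns out to concern couples rather than children. We define the \emph{moment exponent}
\[
\sigma=\sup\Big\{a\ge1:\ \sup_{z\in E}|z|^{-a}\,\E_z|Z_1|^a<\infty\Big\}\in[1,\infty],
\]
with the convention $\lambda^\infty=0$. By Minkowski's inequality, $\E|V|^a<\infty$ implies $\sigma\ge a$. Our first result needs no further assumption.

\begin{theorem}\label{thm:rate}
We have $\lambda^\sigma\le\theta_0=\upsilon_0\le\lambda$. Every positive $\theta\in[\theta_0,1)$ is the absorption parameter of a quasi-stationary distribution.
\end{theorem}

The new points are the bound $\lambda^\sigma\le\theta_0$ and the equality $\theta_0=\upsilon_0$, which was known under (M) and aperiodicity. The last assertion follows from them, since \cite[Theorem~1.2]{FVZ24} gives it with $\upsilon_0$ in place of $\theta_0$.

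We say that $x$ \emph{leads to} $y$ if $\P_x(Z_n=y)>0$ for some $n\ge0$. Let $U$ be the set of states that lead to infinitely many states, and let $D=E\setminus U$. Let $U_0$ be the set of $o\in U$ such that, for every $z\in U$, we have $\P_z(Z_n=o)>0$ for all large $n$.

\begin{proposition}\label{prop:class}
If $U\neq\emptyset$, then $D$ is finite and $U_0\neq\emptyset$. In particular, if $Z$ is irreducible on $E$, then $U_0=E$ and $Z$ is aperiodic.
\end{proposition}

This allows us to replace irreducibility and aperiodicity by the following condition.

\medskip\noindent\textbf{Assumption (G).} $U\neq\emptyset$, and the spectral radius $\theta_D$ of the finite matrix $P|_D$ is smaller than $\theta_0$ (with $\theta_D=0$ if $D=\emptyset$).

\medskip
Assumption (G) holds whenever $D=\emptyset$, hence if $Z$ is irreducible, or if $\P(|\xi(V_i)|\ge2)>0$ for each $i$. It also holds if $U\ne\emptyset$ and the process dies in bounded time from $D$. We can now state the main result.

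\begin{theorem}\label{thm:main}
Under (G), the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda^\sigma<\theta_0$;
\item[(ii)] for some $z\in U_0$, the law $\P_z(Z_n\in\cdot\mid Z_n\neq0)$ converges exponentially fast in total variation.
\end{itemize}
When they hold, there are a quasi-stationary distribution $\nu$ with absorption parameter $\theta_0$ and a function $\eta$ with $P\eta=\theta_0\eta$, $\inf_U\eta>0$ and $\eta=0$ on $D$, which have the following properties. For every $a\in(\kappa,\sigma)$, there are $C>0$ and $\gamma\in(0,1)$ such that $\nu(|\cdot|^a)<\infty$, $\eta\le C|\cdot|^a$ and
\begin{align}
\big|\theta_0^{-n}\E_\mu(f(Z_n)\1_{Z_n\ne0})-\mu(\eta)\nu(f)\big|&\le C\gamma^n\mu(|\cdot|^a),\label{eq:main1}\\
\big|\E_\mu(f(Z_n)\mid Z_n\ne0)-\nu(f)\big|&\le C\gamma^n\mu(|\cdot|^a)/\mu(U),\label{eq:main2}
\end{align}
for all $n\geq0$, all $|f|\le|\cdot|^a$ and all probability measures $\mu$ on $E$ with $\mu(|\cdot|^a)<\infty$ (and $\mu(U)>0$ in \eqref{eq:main2}). Moreover, $\P_\mu(Z_n\in\cdot\mid Z_n\ne0)\to\nu$ in total variation whenever $0<\mu(\eta)<\infty$. In particular, $\nu$ is the only quasi-stationary distribution that charges $U$ and has a moment of order larger than $\kappa$.
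\end{theorem}

Since (M) implies (i), and the weight $\mathcal P^a$ of \cite{FVZ24} is comparable to $|\cdot|^a$, this contains \cite[Theorem~1.4]{FVZ24}. It also shows that (i) is necessary for the conclusion of that theorem.

\begin{remark}\label{rem:examples}
The second question of \cite[Remark~1.3]{FVZ24} is whether moments of order at most $\kappa$ can suffice. They can. Take $p=1$ and let $V=(X,Y)$ count daughters and sons. For promiscuous mating, $\xi(x,y)=x\min(1,y)$, we have $\sigma=\infty$ as soon as $X$ has all its moments. Then (i) follows from (G), even if $Y$ has no moment of order larger than $1$. For perfect fidelity, $\xi(x,y)=\min(x,y)$, suppose that $X$ and $Y$ are independent, with finite moments of orders $a\ge1$ and $b\geq1$. Then $\P_z(Z_1\ge tz)\le Ct^{-a-b}$, so $\sigma\ge a+b$.
\end{remark}

By Theorem~\ref{thm:rate}, the only alternative to (i) is the boundary case $\theta_0=\lambda^\sigma$. In view of the asexual theory, one might expect the conditional laws still to converge there, only more slowly. This is false, and a moment of order $\kappa$ with any sub-polynomial correction does not restore it.

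\begin{theorem}\label{thm:counter}
Let $\kappa\ge1$ and let $\psi:\N\to[1,\infty)$ satisfy $\psi(x)=o(x^\varepsilon)$ for all $\varepsilon>0$. There is an irreducible, sub-critical, single-type bGWbp with $\xi(x,y)=\min(x,y)$ such that
\[
\theta_0=\lambda^\kappa,\qquad \E\big(|V|^\kappa\psi(|V|)\big)<\infty,
\]
and such that, along a sequence $n_k\to\infty$, we have $\P_z(Z_{n_k}\le k\mid Z_{n_k}\ne0)\to0$ for all $z\ge1$. In particular, it has no Yaglom limit.
\end{theorem}

We turn to the survival probability. Under (G), the limit
\begin{equation}\label{eq:kolm}
\lim_{n\to\infty}\theta_0^{-n}\P_z(Z_n\ne0)
\end{equation}
always exists and is finite (Proposition~\ref{prop:renewal}). Either it vanishes for all $z$, or it is positive on $U$, and in the second case the conditional laws converge. The first question of \cite[Remark~1.3]{FVZ24} asks for an $L\log L$ criterion when $\theta_0=\lambda$. Call $Z$ \emph{asexual} if $Z_1=\sum_i\sum_{k\le z_i}\xi(V_i^{(k,1)})$ holds $\P_z$-a.s.\ for all $z$. In that case $Z$ is an ordinary multitype Galton--Watson process.

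\begin{theorem}\label{thm:LlogL}
Assume that $Z$ is irreducible and let $z\in E$. Then $\lambda^{-n}\P_z(Z_n\ne0)$ has a positive limit if and only if $Z$ is asexual and $\E(|\xi(V_i)|\log_+|\xi(V_i)|)<\infty$ for all $i$. If $Z$ is not asexual, then $\sum_n\lambda^{-n}\P_z(Z_n\ne0)<\infty$, and $\theta_0=\lambda$ holds if and only if $\sigma=1$.
\end{theorem}

Thus the criterion asked for holds for asexual processes and for no other. For general $\kappa$ there is a substitute, provided that mating is regular and that large broods produce many couples.

\medskip\noindent\textbf{Assumption (R).} There are $\delta,c,C>0$ and $z_0\in E$ such that $\E|V|^{1+\delta}<\infty$ and, for all large $t$,
\[
\xi(\lfloor tz^*\V\rfloor)\ge(\lambda t-Ct^{1-\delta})z^*,\qquad \P_{z_0}(|Z_1|\ge ct)\ge c\,\P(|V|\ge t).
\]

The first inequality holds for both mating functions of Remark~\ref{rem:examples}. The second holds for any $\xi$ if the children in a brood receive their types independently, each type having positive probability.

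\begin{theorem}\label{thm:LklogL}
Assume (G) and (R), and let $z\in U$. Then $\E|V|^\kappa<\infty$, and (M) is equivalent to conditions (i) and (ii) of Theorem~\ref{thm:main}. The limit \eqref{eq:kolm} is positive if and only if
\[
\sum_{n\ge0}\theta_0^{-n}\P_z(Z_n\ne0)=\infty\quad\text{and}\quad\E\big(|V|^\kappa\log_+|V|\big)<\infty .
\]
\end{theorem}

The condition on the series cannot be dropped, by the examples of Theorem~\ref{thm:counter} with $\kappa>1$. The bound $\E|V|^\kappa<\infty$ gives a test that does not involve the unknown $\theta_0$: under (G) and (R), convergence is exponential whenever $\sigma=\infty$ or $\E|V|^\sigma=\infty$. This covers Pareto tails of every index larger than $1$. We do not characterise the existence of a Yaglom limit when \eqref{eq:kolm} vanishes.

\begin{remark}
Suppose that (i) holds but (G) does not. Lemma~\ref{lem:drift} below still shows that $P$ is quasi-compact on the space of functions dominated by $|\cdot|^a$, for $a\in(\kappa,\sigma)$. The decomposition of $P^n$ over finitely many eigenelements given in \cite{Vil} then applies. This extends the convergence statement of \cite[Theorem~1.3]{FVZ24}. Incidentally, the continuity Assumption~(C) of \cite{FVZ24} always holds, because a bounded concave function on the relative interior of a simplex extends continuously to its closure \cite[Theorem~10.3]{Rock}.
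\end{remark}

Besides \cite{FVZ24}, the closest work is that of Shklyaev \cite{Shk}. It gives Kolmogorov and Yaglom theorems for a class of irreducible aperiodic chains that includes single-type bisexual processes, assuming a moment bound of order larger than $\kappa$ on the deviation from a linear recursion. Deriving convergence from a drift inequality is a standard method \cite{FKM,Gosselin,CV}, and so is the renewal decomposition of Section~\ref{sec:main} \cite{SVJ,BJ}. Survival through a large jump followed by a geometric descent appears for autoregressive sequences in \cite{HKW}. Markov chains of a different kind without a Yaglom limit were constructed by Kesten \cite{Kesten}.

Section~\ref{sec:large} collects estimates for large populations. Proposition~\ref{prop:class} and Theorem~\ref{thm:rate} are proved in Section~\ref{sec:class}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:counter} in Section~\ref{sec:counter}, and the last two theorems in Section~\ref{sec:log}. The Appendix contains the general facts on Markov chains that we use.

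\section{Estimates for large populations}\label{sec:large}

The positive constants $c,C$ and $\gamma<1$ may change from line to line. Since $\xi$ is non-decreasing, two processes built from the same offspring vectors remain ordered; we call this \emph{monotonicity}. We first construct a linear Lyapunov function. Working with it instead of $\mathcal P$ removes all questions of continuity.

\begin{lemma}\label{lem:linear}
There are $b\in[1,\infty)^p$ and $g\in\R_+^q$ such that $\V g=\lambda b$ and $\langle\xi(w),b\rangle\le\langle w,g\rangle$ for all $w\in\N^q$.
\end{lemma}

\begin{proof}
The point $w^*=z^*\V$ is interior to $\R_+^q$, so each coordinate of $\bar\xi$ has a supergradient there. Let $A$ be the $q\times p$ matrix of these supergradients. By homogeneity, $\bar\xi(w^*)=w^*A$ and $\bar\xi(w)\le wA$ for all $w\ge0$, whence $A\ge0$. The matrix $B=\V A$ satisfies $zB^n\ge\M^n(z)$, so it is primitive. Since $z^*B=\lambda z^*$, its Perron root is $\lambda$. Take a right Perron vector $b$ with coordinates at least $1$, and $g=Ab$.
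\end{proof}

Set $L(z)=\langle z,b\rangle$, so that $|z|\le L(z)\le C|z|$, and set $S=\langle W_1,g\rangle$. Under $\P_z$, the variable $S$ is a sum of $|z|$ independent terms, of which $z_i$ are copies of $\langle V_i,g\rangle$ and have mean $\lambda b_i$. Hence
\begin{equation}\label{eq:S}
L(Z_1)\le S,\qquad \E_zS=\lambda L(z),\qquad S/L(z)\xrightarrow[|z|\to\infty]{}\lambda\ \text{ in probability}.
\end{equation}
In particular $PL\le\lambda L$. It follows that $\P_z(Z_n\ne0)\le\lambda^nL(z)$ and $\P_x(Z_n=x)\le\lambda^n$ for $x\in E$. So the mean number of visits to any $x\in E$ is at most $1/(1-\lambda)$.

\begin{lemma}\label{lem:drift}
If $1\le a<\sigma$ and $\theta_1>\lambda^a$, there is a finite set $K$ such that $PL^a\le\theta_1L^a+C\1_K$.
\end{lemma}

\begin{proof}
Since $a<\sigma$, the laws of $(L(Z_1)/L(z))^a$ under $\P_z$, $z\in E$, are uniformly integrable. By \eqref{eq:S}, these variables are bounded by variables that tend to $\lambda^a$ in probability. Hence $\limsup_{|z|\to\infty}PL^a(z)/L^a(z)\le\lambda^a$.
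\end{proof}

\begin{lemma}\label{lem:descent}
Let $\zeta\in(0,\lambda)$. There are $c,C>0$ such that, for all $z\in E$ and $n\ge n_0$,
\[
\P_z\big(|Z_j|\ge c\zeta^j|z|\text{ for all }j\le n,\ \text{ and }Z_n\ge c\zeta^n|z|z^*\big)\ge1-Ce^{-c\zeta^n|z|}.
\]
\end{lemma}

\begin{proof}
Fix $v\in\R_+^p$ and $\varepsilon\in(0,1)$, and let $z\ge tv$. Chernoff's bound for lower deviations of non-negative variables gives $W_1\ge(1-\varepsilon/2)tv\V$ with probability at least $1-Ce^{-ct}$. By the definition of $\M$, we obtain
\[
\P_z\big(Z_1\ge(1-\varepsilon)t\M(v)\big)\ge1-Ce^{-ct},
\]
first for large $t$, and then for all $t>0$ after increasing $C$. Every $z\in E$ dominates $(|z|/p)e_i$ for some basis vector $e_i$. Apply the inequality successively to the vectors $v=\M^j(e_i)$, $j<n_0$, which are non-zero by (P). This controls the first $n_0$ steps and gives $Z_{n_0}\ge c|z|z^*$. Then apply it repeatedly with $v=z^*$ and $1-\varepsilon=\zeta/\lambda$. The failure probabilities add up to at most $C\sum_{j\le n}e^{-c\zeta^j|z|}$, which is at most $Ce^{-c\zeta^n|z|}$ when $\zeta^n|z|\ge1$. When $\zeta^n|z|<1$, the claim is trivial for $C$ large.
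\end{proof}

The next lemma is the source of the necessity of (i). It shows that the process can stay away from any finite set at an exponential rate arbitrarily close to $\lambda^\sigma$.

\begin{lemma}\label{lem:loops}
Let $0<\theta<\lambda^\sigma$ and $R\ge1$. There are $z\in E$ and $c>0$ such that, for all $x\ge z$ and $n\ge1$,
\[
\P_x(|Z_j|\ge R\text{ for all }1\le j\le n)\ge c\,\theta^n .
\]
\end{lemma}

\begin{proof}
Choose $a>\sigma$ and $\zeta<\lambda$ with $\zeta^a>\theta$. There are arbitrarily large $T$ for which some $z\in E$ satisfies
\[
\P_z(|Z_1|\ge T|z|)\ge T^{-a},
\]
since otherwise we would have $\sigma\ge a$. With the constants of Lemma~\ref{lem:descent}, choose $B$ such that $Ce^{-cB}\le1/2$ and all coordinates of $cBz^*$ are at least $R$. For $T$ and $z$ as above, let $l$ be the largest integer with $\zeta^lT\ge B$; we have $l\ge n_0$ if $T$ is large.

Start from any $x\ge z$. By monotonicity and Lemma~\ref{lem:descent}, with probability at least $T^{-a}/2$ we have $|Z_j|\ge R$ for $1\le j\le l+1$ and $Z_{l+1}\ge cB|z|z^*\ge z$. On this event the procedure can be repeated. Since $(T^{-a}/2)^{1/(l+1)}\to\zeta^a>\theta$ as $T\to\infty$, it suffices to take $T$ large.
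\end{proof}

\section{Proof of Proposition~\ref{prop:class} and Theorem~\ref{thm:rate}}\label{sec:class}

\subsection{Proof of Proposition~\ref{prop:class}}

Let $x\in U$. By monotonicity, every state above $x$ is in $U$. By Lemma~\ref{lem:descent}, every large enough state leads to a state above $x$. Hence $D$ is finite. Note that the process cannot leave $D\cup\{0\}$. To prove that $U_0\neq\emptyset$, we find macroscopic boxes whose points all lead to the same state, and we steer the process into them by changing the offspring law.

\medskip\noindent\textit{Step 1. A critical offspring law with the same support.}
By Lemma~\ref{lem:descent}, there is a path of positive probability $x=z_0,z_1,\dots,z_n$ with $z_n\ge2x$. Write $z_{k+1}=\xi(w_k)$, where $w_k$ is the sum over $i$ of $z_{k,i}$ vectors in the support of $V_i$. Put $\beta=2^{1/n}$ and $\bar z=\sum_{k<n}\beta^{-k}z_k$. Let $\Lambda_i$ be the law that gives mass $\beta^{-k}/\bar z_i$ to each vector of type $i$ used in $w_k$, for $k<n$. If $\bar z_i=0$, let $\Lambda_i$ be the law of $V_i$. The mean matrix $\V'$ of these laws satisfies $\V'\le C\V$ and
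\[
\bar\xi(\bar z\V')=\bar\xi\Big(\sum_{k<n}\beta^{-k}w_k\Big)\ge\sum_{k<n}\beta^{-k}z_{k+1}\ge\beta\bar z .
\]
Fix $s_1\in(1/\beta,1)$. For $s\in[0,s_1]$, consider the offspring laws $(1-s)\mathrm{Law}(V_i)+s\Lambda_i$, with operator $\M_s$. They allow exactly the same transitions as the original laws. Comparing mean matrices gives
\begin{equation}\label{eq:compare}
\M_{s'}\le(1+C|s-s'|)\,\M_s,\qquad s,s'\in[0,s_1].
\end{equation}
So each $\M_s$ satisfies (P), and its eigenvalue $\lambda_s$ is continuous in $s$. We have $\lambda_0<1$, while $\M_{s_1}(\bar z)\ge s_1\beta\bar z$ gives $\lambda_{s_1}>1$. Choose $s_*$ with $\lambda_{s_*}=1$, and let $v>0$ and $\mathcal P_*$ be given by \eqref{eq:krause} for $\M_{s_*}$.

\medskip\noindent\textit{Step 2. Boxes that lead to a single state.}
Fix a realisation of $(V^{(k,1)})_{k\ge1}$ that lies in the support and obeys the strong law of large numbers. Let $\Phi(z)$ be the resulting value of $Z_1$ when $Z_0=z$. The map $\Phi$ is non-decreasing, and $\P_z(Z_1=\Phi(z))>0$. By Lemma~\ref{lem:linear} and since $\M(e_i)\ne0$, there are $R\geq 2$ and $\lambda'<1$ such that
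\begin{equation}\label{eq:Phi}
L(z)>R\quad\Longrightarrow\quad cL(z)\le L(\Phi(z))\le\lambda'L(z)\ \text{ and }\ \Phi(z)\in U .
\end{equation}
For $L(z)>R$, let $N(z)$ be the first $n$ with $L(\Phi^n(z))\le R$, and put $\Psi(z)=(N(z),\Phi^{N(z)}(z))$. We have $N(z)\le C_1\log L(z)$ for some constant $C_1$, and the second coordinate of $\Psi$ lies in the finite set $K=\{y\in U:L(y)\le R\}$. Since $\Phi$ and $N$ are non-decreasing, $z\le y\le z'$ and $\Psi(z)=\Psi(z')$ imply $\Psi(y)=\Psi(z)$.

Choose $\delta>0$ with $C_1\#K\log(1+\delta)<1/2$, and set $t_j=(1+\delta)^j$ and $y_j=\lceil t_jv\rceil$. For $j\le J$, the sequence $\Psi(y_j)$ takes at most $J/2+O(1)$ values, each on an interval of indices. Hence $\Psi(y_j)=\Psi(y_{j+1})$ for infinitely many $j$. There are therefore $o\in K$ and an infinite set $\mathcal J$ such that, for $j\in\mathcal J$, every state of the box
\[
I_j=\{y\in\N^p:\ t_jv\le y\le(1+\delta)t_jv\}
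\]
leads to $o$ in exactly $N(y_j)$ steps.

\medskip\noindent\textit{Step 3. Reaching the boxes.}
Let $z\in U$. It leads to arbitrarily large states. Following $\Phi$ from such a state and using \eqref{eq:Phi}, we see that for large $j$ it leads to a state $y$ with $ct_j\le L(y)\le t_j$. After $n_0$ more steps, by Lemma~\ref{lem:descent} and Markov's inequality, it leads to a state $x_j$ with $x_j\ge ct_jz^*$ and $L(x_j)\le2t_j$. Along a subsequence of $\mathcal J$, we have $x_j/t_j\to x_\infty>0$.

For $l$ large, $\mathcal P_*(\M_s^l(x_\infty))$ is smaller than $1$ at $s=0$ and larger than $1+\delta$ at $s=s_1$. It is continuous in $s$ by \eqref{eq:compare}, so it equals $1+\delta/2$ for some $s$. By \eqref{eq:krause}, the vector $\M_{s_*}^k(\M_s^l(x_\infty))$ then lies strictly between $v$ and $(1+\delta)v$ for all large $k$. Fix such a large $k$.

Run the process from $x_j$, with the laws of index $s$ during $l$ generations and those of index $s_*$ afterwards. Suppose that $Z_n/t_j\to y>0$ in probability as $j\to\infty$. Then $W_{n+1}/t_j$ converges to a positive vector by the law of large numbers. Since $\xi$ is non-decreasing, $Z_{n+1}/t_j$ converges to $\M_s(y)>0$ or $\M_{s_*}(y)>0$, according to the law in use. Hence, for $j$ large, both $\{Z_{l+k}\in I_j\}$ and $\{Z_{l+k+1}\in I_j\}$ have positive probability. The same is then true under the original laws.

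By Step~2, every $z\in U$ thus leads to $o$ in $n$ steps and in $n+1$ steps, for some $n\geq1$. Taking $z=o$ shows that $o$ is aperiodic, so $o\in U_0$. Finally, if $Z$ is irreducible, then $U=E$ and $o$ leads to every state, so $U_0=E$.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}

We have $\theta_0\le\upsilon_0\le\lambda$ by \eqref{eq:S}, and $\theta_0\ge\lambda^\sigma$ by Lemma~\ref{lem:loops}. It remains to prove $\upsilon_0\le\theta_0$. The spectral radius of the restriction of $P$ to a finite set is at most $\theta_0$, as one sees by using a non-negative right eigenvector. This settles the case $U=\emptyset$, in which each state leads to finitely many states.

Suppose now that $U\ne\emptyset$. Fix $o\in U_0$ and let $\tau=\inf\{n\ge1:Z_n=o\}$. We claim that
\begin{equation}\label{eq:c0}
c_0:=\inf_{z\in U}\P_z(\tau<\infty)>0 .
\end{equation}
Since $D$ is finite, Lemma~\ref{lem:descent} gives $\P_x(Z_1\notin U)\le Ce^{-c|x|}$. The probability of ever leaving $U$ from a state of norm larger than $R$ is therefore at most $(1-\lambda)^{-1}\sum_{|x|>R}Ce^{-c|x|}$, which is less than $1/2$ for $R$ large. As extinction is certain, the process started in $U$ visits the finite set $\{x\in U:|x|\le R\}$ with probability at least $1/2$. From each state of this set, $\tau<\infty$ with positive probability. This proves \eqref{eq:c0}.

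Let $z\in U$. The state $o$ leads to a state above $z$, say in $k$ steps. By monotonicity, \eqref{eq:c0} and the Markov property,
\begin{equation}\label{eq:dom}
\P_z(Z_n\in U)\le C_z\P_o(Z_{n+k}\in U)\le\frac{C_z}{c_0}\sum_{j>n}\P_o(Z_j=o).
\end{equation}
By supermultiplicativity and aperiodicity, $\rho=\lim_n\P_o(Z_n=o)^{1/n}$ exists, $0<\rho\le\theta_0$, and $\P_o(Z_n=o)\le\rho^n$. So $\P_z(Z_n\in U)=O(\rho^n)$. Decomposing according to the time at which the process enters $D$, we get $\upsilon_0\le\max(\rho,\theta_D)\le\theta_0$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We assume (G) and keep the notation $o$, $\tau$. The previous proof shows that $\rho=\theta_0$. Put $r=1/\theta_0$ and let $\hat P(x,y)=P(x,y)\1_{y\ne o}$. Expectations of functions of $\tau$ are taken on the event $\{\tau<\infty\}$. Define
\[
h(z)=\E_z(r^\tau),\qquad \pi_z=\sum_{n\ge0}r^n\hat P^n(z,\cdot),\qquad u_n=r^n\P_o(Z_n=o).
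\]
Then $(u_n)$ is the renewal sequence associated with $f_n=r^n\P_o(\tau=n)$. Let $m=\sum_nnf_n$ if $h(o)=1$, and $m=\infty$ otherwise.

\begin{proposition}\label{prop:renewal}
The function $h$ is finite, $h(o)\le1$, and $\pi_z(E)\le C(1+h(z))$. For every probability measure $\mu$ on $E$ with $\mu(h)<\infty$,
\begin{equation}\label{eq:limit}
r^n\mu P^n\xrightarrow[n\to\infty]{}\mu(h)\,\pi_o/m\quad\text{in total variation.}
\end{equation}
For $z\in U$, the series $\sum_nr^n\P_z(Z_n\ne0)$ diverges if and only if $h(o)=1$.
\end{proposition}

\begin{proof}
For $1<s<r$, the sum $G(s)=\sum_{n\ge0}s^n\P_o(Z_n=o)$ is finite, and
\[
\E_z(s^\tau)\,G(s)=\sum_{n\ge1}s^n\P_z(Z_n=o).
\]
The right-hand side equals $G(s)-1$ if $z=o$. For any $z\in U$ it is at most $C_zG(s)/(s-1)$, by \eqref{eq:dom}. Letting $s\uparrow r$ gives $h(o)\le1$ and $h<\infty$ on $U$. Note that $h\ge c_0$ on $U$ and $h=0$ on $D$. By \eqref{eq:c0},
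\begin{equation}\label{eq:taboo}
c_0\hat P^n(z,U)\le\P_z(n<\tau<\infty),
\end{equation}
so $\pi_z(U)\le h(z)/(c_0(r-1))$. Since $r\theta_D<1$, a decomposition at the entrance time of $D$ gives $\pi_z(D)\le C(1+\pi_z(U))$.

Decomposing paths at their first and last visits to $o$ after time $0$, we obtain
\begin{equation}\label{eq:decomp}
r^nP^n(z,\cdot)=r^n\hat P^n(z,\cdot)+\sum_{i+j+k=n}r^i\P_z(\tau=i)\;u_j\;r^k\hat P^k(o,\cdot).
\end{equation}
We have $u_j\le1$, and $u_j\to1/m$ by the renewal theorem. So \eqref{eq:limit} follows by dominated convergence. Summing \eqref{eq:decomp} over $n$ and using $\sum_ju_j=1/(1-h(o))$ gives the last assertion.
\end{proof}

Thus \eqref{eq:kolm} is positive on $U$ if and only if $m<\infty$. In that case $h(o)=1$, which gives $rPh=h$ and $r\pi_oP=\pi_o$, and we set
\[
\nu=\pi_o/\pi_o(E),\qquad\eta=h\,\pi_o(E)/m .
\]
By \eqref{eq:limit}, the conditional laws converge to $\nu$ whenever $0<\mu(\eta)<\infty$. In particular, a quasi-stationary distribution $\mu$ with this property equals $\nu$.

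\medskip\noindent\textit{Step 1. Condition (i) implies (ii) and the remaining assertions.}
Let $a\in(\kappa,\sigma)$ and $\theta_1\in(\lambda^a,\theta_0)$. By Lemma~\ref{lem:drift}, $\hat PL^a\le\theta_1L^a+C\1_K$ for a finite set $K$. Since $\pi_y(K)<\infty$ for all $y$, Lemma~\ref{lem:app} yields
\begin{equation}\label{eq:geom}
r^n\hat P^nL^a\le C\gamma^nL^a,\qquad\text{hence}\qquad r^n\P_z(\tau=n)\le C\gamma^nL^a(z).
\end{equation}
In particular $h\le CL^a$, $\pi_o(L^a)<\infty$ and $f_n\le C\gamma^n$. If we had $h(o)<1$, then $\E_o(s^\tau)<1$ for some $s>r$. This would give $G(s)<\infty$, contradicting $\rho=\theta_0$. So $h(o)=1$ and $m<\infty$, and Kendall's theorem gives $|u_n-1/m|\le C\gamma^n$. Inserting this and \eqref{eq:geom} into \eqref{eq:decomp}, and increasing $\gamma$, we obtain \eqref{eq:main1} for Dirac masses, hence for all $\mu$.

Since $D$ is finite, every state of $U$ dominates one of finitely many states of $U$. For each of these, $r^n\P_z(Z_n\neq0)$ is positive and has a positive limit. By monotonicity, $r^n\P_\mu(Z_n\ne0)\ge c\mu(U)$ for all $n$ and $\mu$. Now \eqref{eq:main2} follows from \eqref{eq:main1} applied to $f$ and to $1$, and (ii) follows from \eqref{eq:main2}.

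\medskip\noindent\textit{Step 2. Condition (ii) implies (i).}
Take for $o$ the state given by (ii). Let $\mu_n$ be the conditional law of $Z_n$ and $Q_n=\P_o(Z_n\ne0)$. The ratio $Q_{n+1}/Q_n=\mu_n(P1)$ converges exponentially fast, and its limit is $\theta_0$ because $Q_n^{1/n}\to\theta_0$. So $r^nQ_n$ converges exponentially fast to a positive limit. Hence $m<\infty$, and
\[
u_n=r^nQ_n\,\mu_n(\{o\})=1/m+O(\gamma^n).
\]
The function $(1-s)\sum_nu_ns^n$ is therefore analytic in a disc of radius larger than $1$, and it does not vanish at $s=1$. It follows that $\sum_nf_ns^n=1-1/\sum_nu_ns^n$ extends analytically to a neighbourhood of $1$. By Pringsheim's theorem, its radius of convergence is larger than $1$. With \eqref{eq:taboo}, this gives $\theta'\in(0,\theta_0)$ such that
\begin{equation}\label{eq:upper}
\P_o(Z_n\in U,\ \tau>n)\le C(\theta')^n .
\end{equation}
Suppose that $\theta'<\lambda^\sigma$. Apply Lemma~\ref{lem:loops} with $\theta\in(\theta',\lambda^\sigma)$ and with $R$ larger than the norm of every state of $D\cup\{o\}$, and let $z$ be the state it provides. The state $o$ leads to some $x\ge z$, $x\neq o$, by a path that does not return to $o$. Hence the left-hand side of \eqref{eq:upper} is at least $c\theta^n$ for large $n$, a contradiction. Therefore $\lambda^\sigma\le\theta'<\theta_0$.\qed

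\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We add rare large broods one at a time, so that each new one dominates the survival probability at a time when the population is still large. Let $\Pi_0$ give mass $1/4$ to each of $(1,0)$ and $(0,1)$, and mass $1/2$ to $(0,0)$. We obtain $\Pi_k$ from $\Pi_{k-1}$ by moving a mass $\alpha_k=N_k^{-\kappa-\varepsilon_k}$ from $(0,0)$ to $(N_k,N_k)$. Let $\lambda_k$ and $\theta^{(k)}$ be the values of $\lambda$ and $\theta_0$ for $\Pi_k$, so that $\lambda_k=1/4+\sum_{j\le k}\alpha_jN_j$. We shall maintain the inequality
\begin{equation}\label{eq:ind}
\theta^{(k)}<\lambda_k^\kappa .
\end{equation}
It holds for $k=0$, because $Z_1\le Z_0/2$ under $\Pi_0$ and so $\theta^{(0)}=0$.

\medskip\noindent\textit{Step 1. Choice of $\varepsilon_k$, $N_k$ and $n_k$.}
In this step $Z$ has offspring law $\Pi_{k-1}$, which satisfies \eqref{eq:ind}. Choose $\varepsilon_k\in(0,1/k)$ and $\zeta<\lambda_{k-1}$ with $\theta^{(k-1)}<\zeta^{\kappa+\varepsilon_k}$. We impose several conditions, each of which holds when $N_k$ is large. The first ones are
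\begin{equation}\label{eq:c1}
N_k>N_{k-1}\ \ (N_0=1),\qquad\alpha_kN_k\le2^{-k-2},\qquad\alpha_kN_k^\kappa\psi(2N_k)\le2^{-k}.
\end{equation}
Next, let $n_k$ be the largest integer with $\zeta^{n_k}N_k\ge B$. By Lemma~\ref{lem:descent}, we can fix $B$, independently of $N_k$, so that for $N_k$ large we have $n_k\ge k$ and
\begin{equation}\label{eq:c2}
\P_{N_k}(Z_j>k\text{ for all }j\le n_k)\ge1-1/k .
\end{equation}
By Theorem~\ref{thm:rate}, $\P_k(Z_{n}\ne0)=o(\zeta^{(\kappa+\varepsilon_k)n})$ as $n\to\infty$. Since $\zeta^{n_k}\le B/(\zeta N_k)$, for $N_k$ large we get
\begin{equation}\label{eq:c3}
\P_k(Z_{n_k}\ne0)\le\alpha_k/k .
\end{equation}

It remains to ensure \eqref{eq:ind} for $\Pi_k$. Fix $a\in(\kappa,\kappa+\varepsilon_k)$ and $\theta$ with $\max(\theta^{(k-1)},\lambda_{k-1}^a)<\theta<\lambda_{k-1}^\kappa$. The law $\Pi_{k-1}$ has finite support, hence an infinite moment exponent. Theorem~\ref{thm:rate} and Lemmas~\ref{lem:drift} and~\ref{lem:app} give $\E_zZ_j^a\le C\theta^jz^a$. So there is $l\geq1$ with
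\begin{equation}\label{eq:l}
\sup_{z\ge1}z^{-a}\,\E_zZ_l^a<\lambda_{k-1}^{\kappa l}.
\end{equation}
Let $Z'$ have offspring $V'$ with law $\Pi_k$, and realise $Z\le Z'$ by erasing the broods equal to $(N_k,N_k)$. Put $X=N_k\1_{V'=(N_k,N_k)}$. Since the minimum is $1$-Lipschitz for the supremum norm, Minkowski's inequality gives
\[
\|Z'_{j+1}-Z_{j+1}\|_a\le\|X\|_a\|Z_j\|_a+\big\||V'|\big\|_a\,\|Z'_j-Z_j\|_a .
\]
As $N_k\to\infty$, we have $\|X\|_a^a=N_k^{a-\kappa-\varepsilon_k}\to0$, and $\||V'|\|_a$ stays bounded. Hence $\|Z'_l-Z_l\|_a/z\to0$, uniformly in the initial state $z$. So \eqref{eq:l} holds for $Z'$ when $N_k$ is large. Iterating it gives $\theta^{(k)}<\lambda_{k-1}^\kappa\le\lambda_k^\kappa$.

\medskip\noindent\textit{Step 2. The limiting law.}
Now let $Z$ have offspring law $\lim_k\Pi_k$. By \eqref{eq:c1}, this law is well defined, $\lambda\le1/2$ and $\E(|V|^\kappa\psi(|V|))<\infty$. For $a>\kappa$ we have $\E_1Z_1^a\ge\alpha_kN_k^a\to\infty$, so $\sigma=\kappa$. The process is irreducible: one large brood leads to a state above $2y$, which leads to $y$ if $y$ couples have one daughter, $y$ couples have one son, and the others have no child.

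Let $k\ge\max(z,2)$. Let $A$ be the event that one of the broods producing $Z_1,\dots,Z_{n_k}$ equals $(N_j,N_j)$ for some $j\ge k$. Then $\P_z(A)\ge\alpha_k$. Outside $A$, the process coincides up to time $n_k$ with the one of law $\Pi_{k-1}$ obtained by erasing such broods. So \eqref{eq:c3} gives $\P_z(A^c,Z_{n_k}\ne0)\le\P_z(A)/k$. Just after the first such brood there are at least $N_k$ couples, so the strong Markov property, monotonicity and \eqref{eq:c2} give $\P_z(Z_{n_k}>k\mid A)\ge1-1/k$. Therefore
\[
\P_z(Z_{n_k}\le k\mid Z_{n_k}\ne0)\le\frac{2\P_z(A)/k}{(1-1/k)\P_z(A)}=\frac2{k-1}.
\]
In particular, (ii) fails in Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:rate}, this gives $\theta_0=\lambda^\sigma=\lambda^\kappa$.\qed

\section{Proof of Theorems~\ref{thm:LlogL} and~\ref{thm:LklogL}}\label{sec:log}

\subsection{Proof of Theorem~\ref{thm:LlogL}}

Suppose that $PL=\lambda L$ on $E$. By \eqref{eq:S}, $L(Z_1)=S$ almost surely under every $\P_z$. Taking $z=e_i$ gives $L(\xi(V_i))=\langle V_i,g\rangle$ almost surely. Hence, under every $\P_z$, the function $L$ takes the same value at $Z_1$ and at $\sum_i\sum_{k\le z_i}\xi(V_i^{(k,1)})$. The first vector dominates the second by (S), and $b>0$, so they are equal. Thus $Z$ is asexual.

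If $Z$ is not asexual, there is therefore $o\in E=U_0$ with $PL(o)<\lambda L(o)$. The telescoping bound
\[
\sum_{n\ge0}\lambda^{-n}P^n(L-\lambda^{-1}PL)(o)\le L(o)
\]
has non-negative terms, and it shows that $\sum_n\lambda^{-n}\P_o(Z_n=o)<\infty$. If $\theta_0=\lambda$, this means that $h(o)<1$, and Proposition~\ref{prop:renewal} gives $\sum_n\lambda^{-n}\P_z(Z_n\ne0)<\infty$. If $\theta_0<\lambda$, the same series converges because $\upsilon_0=\theta_0$. Next, $\sigma=1$ implies $\theta_0=\lambda$ by Theorem~\ref{thm:rate}. If $\sigma>1$ and $\theta_0=\lambda$, then (i) holds, and \eqref{eq:main1} contradicts the convergence of the series.

If $Z$ is asexual, the law of large numbers of \cite{FVZ22}, namely $Z_1/k\to\M(z)$ when $Z_0=\lfloor kz\rfloor$, shows that $\M$ is multiplication by the mean matrix of the vectors $\xi(V_i)$. This matrix is thus primitive, with Perron root $\lambda<1$. For such a Galton--Watson process, Joffe and Spitzer \cite{JS} proved that $\lambda^{-n}\P_z(Z_n\ne0)$ converges, and that the limit is positive if and only if all offspring numbers are in $L\log L$.\qed

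\subsection{Proof of Theorem~\ref{thm:LklogL}}

Under (R) we have $\sigma=\sup\{a:\E|V|^a<\infty\}>1$, so (M) is equivalent to (i). We use the notation of Section~\ref{sec:main}, where now $r=\lambda^{-\kappa}$. By Proposition~\ref{prop:renewal}, it remains to prove that $\E|V|^\kappa<\infty$ and that, when $h(o)=1$, the quantities $m$ and $\E(|V|^\kappa\log_+|V|)$ are both finite or both infinite.

\medskip\noindent\textit{Step 1. Necessity of the moments.}
We may assume $\delta\le1$; put $\varepsilon=\delta/3$. The von Bahr--Esseen inequality \cite{vBE} gives $\E|W_1-\E W_1|^{1+\delta}\le Ct$ when $Z_0=\lceil tz^*\rceil$ and $t\ge1$. Hence $W_1\ge(1-t^{-\varepsilon})tz^*\V$ with probability at least $1-Ct^{-\varepsilon}$. By (R) and monotonicity, for large $t$ and all $x\ge tz^*$,
\[
\P_x\big(Z_1\ge\lambda t(1-Ct^{-\varepsilon})z^*\big)\ge1-Ct^{-\varepsilon}.
\]
Iterate this along $t_0=t$, $t_{j+1}=\lambda t_j(1-Ct_j^{-\varepsilon})$, as long as $t_j\ge R$. Here $R$ is large, and in particular larger than the norm of every state of $D\cup\{o\}$. Since $t_{j+1}\le\lambda t_j$, the sum of the terms $Ct_j^{-\varepsilon}$ is at most $CR^{-\varepsilon}/(1-\lambda^\varepsilon)\le1/4$. So $t_j\ge\lambda^jt/2$. With probability at least $3/4$, we therefore have $|Z_j|\ge R$ for all $j$ such that $\lambda^jt\ge2R$. Using Lemma~\ref{lem:descent} for the first $n_0$ steps, and then \eqref{eq:c0}, we obtain for all large $x\in E$
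\[
\P_x\Big(\frac{\log|x|}{\log(1/\lambda)}-C<\tau<\infty\Big)\ge\frac{c_0}2 .
\]
Hence $h(x)\ge c|x|^\kappa$ and $h_1(x):=\E_x(\tau r^\tau)\ge c|x|^\kappa\log|x|$ for large $x$.

Choose $y\ge z_0$, $y\neq o$, to which $o$ leads without returning to $o$. Since $\hat Ph(y)\le h(y)<\infty$, we get $\E_y|Z_1|^\kappa<\infty$. Monotonicity and (R) then give $\E|V|^\kappa<\infty$. If $m<\infty$, then $h_1(o)<\infty$, so $h_1(y)<\infty$. The same argument applied to $h_1$ gives $\E(|V|^\kappa\log_+|V|)<\infty$.

\medskip\noindent\textit{Step 2. Sufficiency.}
Assume that $h(o)=1$ and $\E(|V|^\kappa\log_+|V|)<\infty$. If $\kappa<\sigma$, then $m<\infty$ by Theorem~\ref{thm:main}. So we may assume $\kappa=\sigma>1$. Since $m=\sum_{n\ge0}\sum_{k>n}f_k=\pi_o(h)$, it suffices to prove that $h\le CL^\kappa$ and $\pi_o(L^\kappa)<\infty$.

Under $\P_z$, write $S=\sum_lY_l$ as the sum of its independent terms, and put $M=\E_zS=\lambda L(z)$. The variable $S-Y_l$ is independent of $Y_l$ and smaller than $S$, so
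\[
\E_zS^\kappa=\sum_l\E_z(Y_lS^{\kappa-1})\le M\,\E_z(S+\tilde Y)^{\kappa-1}.
\]
Here $\tilde Y$ is independent of $S$ and its law is a mixture of the size-biased laws of the $Y_l$, so that $\E\tilde Y^{\kappa-1}\le C$. If $\kappa\le2$, the right-hand side is at most $M(M^{\kappa-1}+C)$. If $\kappa>2$, it is at most $M(\|S\|_\kappa+C)^{\kappa-1}$. As $\|S\|_\kappa\ge M$, this gives $\|S\|_\kappa\le M(1+C/M)^{\kappa-1}$. In both cases, with $2\beta=\min(1,\kappa-1)$,
\begin{equation}\label{eq:mom}
\E_zS^\kappa\le M^\kappa(1+CM^{-2\beta}).
\end{equation}

Let $\varphi_0=2L^\kappa-L^{\kappa-\beta}\ge1$. The function $2x^\kappa-x^{\kappa-\beta}$ is increasing on $[1,\infty)$ and at least $-1$ on $\R_+$. By \eqref{eq:S}, \eqref{eq:mom} and Jensen's inequality $\E_zS^{\kappa-\beta}\ge M^{\kappa-\beta}$,
\[
rP\varphi_0\le2L^\kappa-\lambda^{-\beta}L^{\kappa-\beta}+CL^{\kappa-2\beta}.
\]
So $rP\varphi_0\le\varphi_0$ outside a finite set $K$ containing $o$. If $\tau_K$ is the hitting time of $K$, optional stopping gives $\E_z(r^{\tau_K}\1_{\tau_K<\infty})\le\varphi_0(z)$. Since $h$ is bounded on $K$, we get $h\le CL^\kappa$.

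Finally, let $\phi(x)=x^\kappa\log_+x$, which is convex and non-decreasing, and let $\varphi_1=\phi(L)$. The variable $S/M$ is a convex combination of the variables $Y_l/\E Y_l$, which have finitely many different laws. By convexity, the variables $\phi(S/M)$ are uniformly integrable. By \eqref{eq:S}, their means tend to $0$ as $|z|\to\infty$. With \eqref{eq:mom} we obtain, for large $z$,
\[
\E_z\phi(S)\le\E_z(S^\kappa)\log M+M^\kappa\,\E_z\phi(S/M)\le M^\kappa(\log M+o(1)).
\]
As $\log M=\log L(z)+\log\lambda$, it follows that $r\hat P\varphi_1\le\varphi_1-cL^\kappa+C\1_{K'}$ for a finite set $K'$. Applying $r^n\hat P^n$ at $o$ and summing over $n$ gives $c\,\pi_o(L^\kappa)\le\varphi_1(o)+C\pi_o(K')<\infty$.\qed

\appendix

\section{Renewal theorems and a criterion for geometric decay}

Let $(f_n)_{n\ge1}$ be non-negative, with sum at most $1$ and with a support of greatest common divisor $1$. Define $u_0=1$ and $u_n=\sum_{k=1}^nf_ku_{n-k}$. Put $m=\sum_nnf_n$ if $\sum_nf_n=1$, and $m=\infty$ otherwise. The renewal theorem \cite[Chapter~XIII]{Feller} states that $u_n\to1/m$. Kendall's theorem \cite{Kendall} states that this convergence is exponentially fast if $\sum_nf_n=1$ and $(f_n)$ decays exponentially fast. We also used the following standard consequence of a drift inequality.

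\begin{lemma}\label{lem:app}
Let $Q$ be a sub-Markov kernel on a countable set, $\varphi\ge1$ a finite function and $K$ a finite set, such that $Q\varphi\le\theta_1\varphi+C\1_K$. Let $0<s<1/\theta_1$, and assume that $\sum_ns^nQ^n(y,K)<\infty$ for all $y\in K$. Then $s^nQ^n\varphi\le C'\gamma^n\varphi$ for some $C'>0$ and $\gamma<1$.
\end{lemma}

\begin{proof}
Let $X$ be the killed chain with kernel $Q$, and set $\varphi=0$ after killing. Up to the hitting time $\tau_K$ of $K$, the process $s^n\varphi(X_n)$ is a supermartingale. So $\E_x(s^{\tau_K}\1_{\tau_K<\infty})\le\varphi(x)$, and the strong Markov property gives $\sum_ns^nQ^n\1_K\le C\varphi$. Iterating the drift inequality,
\[
Q^n\varphi\le\theta_1^n\varphi+C\sum_{j<n}\theta_1^{n-1-j}Q^j\1_K .
\]
Hence $\Gamma=\sum_ns^nQ^n\varphi$ satisfies $\varphi\le\Gamma\le C'\varphi$ for some $C'>1$. It follows that $sQ\Gamma=\Gamma-\varphi\le(1-1/C')\Gamma$, and the claim follows by iteration.
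\end{proof}

\end{document}
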